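# A short proof of the Meshulam–Raussen formula for spaces of directed paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meshulam and Raussen computed the homology of the space of directed paths in a Euclidean pattern space. We give a short, self-contained proof of their theorem. We write the answer as a cochain complex, map it to singular cochains, and check the map by a Mayer–Vietoris induction. The map exists because the complement of a linear subspace in a convex set becomes star-shaped when one point is put back.

## 1. Introduction

### The theorem

Let $\mathcal F$ be an upward closed family of subsets of $[n]=\{1,\dots,n\}$, each of size at least 2. Let $\mathbf k=(k_1,\dots,k_n)$ be a vector of positive integers. Put
$$Y=\bigcup_{F\in\mathcal F}\{y\in\mathbb R^n: y_i\in\mathbb Z\text{ for all }i\in F\}.$$
Let $P$ be the space of continuous, coordinatewise nondecreasing paths $p:[0,1]\to\mathbb R^n$ from $\mathbf 0$ to $\mathbf k+\mathbf 1$ with $p(t)\notin Y$ for $0<t<1$. It carries the compact-open topology.

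For $F\in\mathcal F$, consider the nonempty families of pairwise disjoint members of $\mathcal F$ contained in $F$, other than $\{F\}$. Write $\mathcal G\preceq\mathcal G'$ if each member of $\mathcal G$ lies in a member of $\mathcal G'$. Let $\Delta_F$ be the order complex of this poset.

For $m:\mathcal F\to\mathbb N=\{0,1,\dots\}$, let $T(m)$ be the graph with vertices $(F,s)$, where $F\in\mathcal F$ and $1\le s\le m(F)$. Distinct vertices $(F,s)$ and $(F',s')$ are adjacent if $F\cap F'\ne\emptyset$. Let $a(T(m))$ be its number of acyclic orientations, and put
$$b(m)=\frac{a(T(m))}{\prod_F m(F)!}\prod_{i=1}^n\binom{k_i}{\sum_{F\ni i}m(F)},\qquad c(m)=1+\sum_F m(F)(|F|-2).$$
For a field $\mathbb K$, write $f_{\mathbb K}(X,t)=\sum_{v\ge0}\dim\tilde H_{v-1}(X;\mathbb K)\,t^v$. In particular $f_{\mathbb K}(\emptyset,t)=1$.

**Theorem** (Meshulam–Raussen [MR, Theorem 1.3]).

(i) *If $H_*(\Delta_F;\mathbb Z)$ is free for all $F\in\mathcal F$, then $H_*(P;\mathbb Z)$ is free.*

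(ii) *For every field $\mathbb K$,*
$$f_{\mathbb K}(P,t)=\sum_{m\ne0}b(m)\,t^{c(m)}\prod_{F\in\mathcal F}f_{\mathbb K}(\Delta_F,t^{-1})^{m(F)}.$$

### Earlier work

Raussen and Ziemiański [RZ] treated $\mathcal F=\{[n]\}$. The only proof of the full theorem that I know is the one in [MR]. It replaces $P$ by the complement of an arrangement in a product of simplices, and then has five steps:

1. Compactify, and show that the intersections are spheres.
2. Determine the intersection poset, using "separated" and "acyclic" families.
3. Decompose its lower intervals by Walker's homeomorphism theorem [W].
4. Apply the Wedge Lemma of Ziegler and Živaljević [ZZ], a result on homotopy colimits, and count the summands.
5. Return to the complement by Alexander duality.

Ziemiański [Z] later reproved the case $\mathcal F=\{F:|F|\ge s\}$ by discrete Morse theory. Dobrinskaya [D] had expressed the homology of the same arrangement complements as Ext groups over exterior Stanley–Reisner algebras.

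The theorem is a relative of the Goresky–MacPherson formula [GM]. That formula also has proofs by a Mayer–Vietoris spectral sequence [JOS], by explicit chains and duality [dLS], and by a sheaf resolution in compactly supported cohomology [Pe, §3]. One could adapt these to replace the Wedge Lemma. They give an answer in terms of intervals of the intersection poset, which must then still be identified and decomposed.

### What is new

The proof is new; the theorem is not. A single comparison of cochain complexes, Proposition 5, replaces the five steps above, apart from the count. Its source is a sum of tensor products by definition, so no product theorem for posets is needed. Its target consists of ordinary singular cochains, so no compactification or duality is needed. We use no theorem about arrangements, and no homotopy colimits, spectral sequences, sheaves or Morse theory. Every tool is in the homology and cohomology chapters of [H].

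Lemmas 1 and 2 follow the ideas of Propositions 2.2 and 4.11 of [MR], and are proved here in full. Choosing a generic point or ball in each subspace is an idea found in [ZZ, dLS, Pe]. The inductive construction of the comparison map is the classical method of acyclic carriers.

## 2. Paths and patterns

Let $E=\{(i,j):i\in[n],\ j\in[k_i]\}$. We call $(i,j)$ an *event* in *row* $i$; it stands for "coordinate $i$ crosses the value $j$". The possible times of the events form the bounded open convex set
$$U=\{x\in\mathbb R^E: 0<x_{i1}<\dots<x_{ik_i}<1\text{ for all }i\}.$$
A *collision* is a set of events in distinct rows whose set of rows belongs to $\mathcal F$. That set of rows is its *type*. Let $D$ be the set of $x\in U$ that are constant on no collision.

**Lemma 1.** *$P$ is homotopy equivalent to $D$.*

*Proof.* Consider the closed set
$$Z=\bigcup_{F\in\mathcal F}\{y\in\mathbb R^n:y_i\in[k_i]\text{ for all }i\in F\}\subseteq Y.$$
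Every $p\in P$ misses $Z$, even at its endpoints. Call a path from $\mathbf 0$ to $\mathbf k+\mathbf 1$ *strict* if all its coordinates are strictly increasing. A strict path has $0<p_i(t)<k_i+1$ for $0<t<1$, so it belongs to $P$ exactly when it misses $Z$.

Put $\ell(t)=t(\mathbf k+\mathbf 1)$ and
$$\varepsilon(p)=\frac{\min\{1,\operatorname{dist}_\infty(p([0,1]),Z)\}}{|E|+2}.$$
This function is positive and continuous on $P$. For $0<s\le1$, the path $p+s\varepsilon(p)(\ell-p)$ is strict. It misses $Z$ because $\|\ell-p\|_\infty\le|E|+1$. This homotopy shows that the inclusion of the subspace $P'\subseteq P$ of strict paths is a homotopy equivalence.

The crossing times $x_{ij}=p_i^{-1}(j)$ depend continuously on a strict path $p$, and $p$ misses $Z$ exactly when $x\in D$. The resulting map $P'\to D$ has a continuous section, given by piecewise linear interpolation. Its fibres are convex, so the straight-line homotopy shows that the section is a homotopy inverse. ∎

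Call a partition of a set of events *admissible* if each block is a singleton or a collision. Write $\sigma\le\pi$ if $\sigma$ refines $\pi$, and write $\hat0$ for a partition into singletons. For an admissible partition $\pi$ of $E$, put
$$V_\pi=\{x\in U:x\text{ is constant on each block of }\pi\},\qquad O_\pi=U\setminus V_\pi.$$
Call $\pi$ a *pattern* if $V_\pi\neq\emptyset$, and let $L$ be the poset of patterns. Every admissible refinement of a pattern is a pattern, and $D=\bigcap_{\pi>\hat0}O_\pi$.

**Lemma 2.** *There are $b(m)$ patterns with exactly $m(F)$ blocks of type $F$ for each $F\in\mathcal F$.*

*Proof.* Label the blocks of type $F$ by the vertices $(F,s)$ of $T(m)$. This multiplies the count by $\prod_F m(F)!$. A labelled pattern $\pi$ determines:

- for each $i$, the set $S_i$ of those $j\in[k_i]$ for which $(i,j)$ lies in a nonsingleton block, of size $\sum_{F\ni i}m(F)$;
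- an orientation of $T(m)$, from the earlier block to the later one, using the times given by any $x\in V_\pi$.

Adjacent blocks share a row, and that row fixes their order. So the orientation is well defined and independent of $x$. It is acyclic because time increases along its arrows.

Conversely, take sets $S_i\subseteq[k_i]$ of these sizes and an acyclic orientation. The vertices $(F,s)$ with $i\in F$ form a clique, which the orientation orders totally. Assign to them, in increasing order, the events $(i,j)$ with $j\in S_i$. Each vertex $(F,s)$ thus receives a collision of type $F$. Make the remaining events singletons.

This partition is a pattern. Indeed, choose times in $(0,1)$ for the vertices that increase along the arrows. In row $i$ they increase along $S_i$, so they extend to an increasing sequence on $[k_i]$. The two constructions are mutually inverse, which gives the formula. ∎

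## 3. The comparison

Let $R$ be $\mathbb Z$ or a field. All complexes have coefficients in $R$. A *quasi-isomorphism* is a cochain map that induces an isomorphism in cohomology.

### Singular cochains

For $O\subseteq U$, let $C^*(U,O)\subseteq C^*(U)$ be the complex of singular cochains that vanish on all simplices in $O$. We use the Mayer–Vietoris theorem in its standard cochain form [H, §3.1].

> **(MV)** If $O,O'\subseteq U$ are open, then $C^*(U,O)+C^*(U,O')=C^*(U,O\cap O')$, and the inclusion $C^*(U,O\cup O')\subseteq C^*(U,O)\cap C^*(U,O')$ is a quasi-isomorphism.

For $\pi\in L$, the set $V_\pi$ is the nonempty intersection of $U$ with a linear subspace of codimension
$$\operatorname{codim}\pi=\sum_{B\in\pi}(|B|-1).$$
Since $U$ is open, we can choose $x_\pi\in V_\pi$ with distinct values on distinct blocks. Put
$$C_\pi=C^*(U,O_\pi),\qquad A_\pi=C^*(U,O_\pi\cup\{x_\pi\})\subseteq C_\pi.$$

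**Lemma 3.**

(a) *The cohomology of $C_\pi$ is $R$, concentrated in degree $\operatorname{codim}\pi$.*

(b) *The complex $A_\pi$ has zero cohomology and contains $C_\rho$ for every $\rho>\pi$.*

*Proof.* The homotheties with centre $x_\pi$ and ratio in $(0,1]$ map $U$ into $U$ and $O_\pi$ into $O_\pi$. They shrink $U$ into an open ball $Q\subseteq U$ centred at $x_\pi$. Hence, with $q=\operatorname{codim}\pi$,
$$(U,O_\pi)\simeq(Q,Q\setminus V_\pi)\simeq(\mathbb R^q,\mathbb R^q\setminus\{0\}).$$
This proves (a).

The same homotheties show that $O_\pi\cup\{x_\pi\}$ is star-shaped. It is therefore contractible, as is $U$, so $H^*(A_\pi)=0$. If $\rho>\pi$, then $V_\rho\subseteq V_\pi\setminus\{x_\pi\}$, so $C_\rho\subseteq A_\pi$. ∎

For an upper set $I\subseteq L$, define an open set and a complex by
$$O_I=U\setminus\bigcup_{\pi\in I}V_\pi,\qquad C(I)=C^*(U,O_I).$$
For upper sets $I$ and $J$ we have
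$$O_{I\cup J}=O_I\cap O_J,\qquad O_{I\cap J}=O_I\cup O_J.\tag{1}$$
To see this, view $x\in U$ as a function on $E$. Let $\lambda(x)$ be the pattern whose nonsingleton blocks are those level sets of $x$ that are collisions. A level set has at most one event in each row, and $\mathcal F$ is upward closed. So a level set that contains a collision is itself a collision. Thus $x\in V_\pi$ exactly when $\pi\le\lambda(x)$. Hence $O_I=\{x:\lambda(x)\notin I\}$, which gives (1).

### A finite complex

Let $B$ be a singleton or a collision. Let $G_B$ be the free $R$-module on the *flags*
$$\{B\}=\sigma_0>\sigma_1>\dots>\sigma_r\qquad(r\ge0)$$
of admissible partitions of $B$. Give such a flag degree $|B|-1-r$, and put
$$d(\sigma_0,\dots,\sigma_r)=\sum_{j=1}^r(-1)^{j-1}(\sigma_0,\dots,\widehat{\sigma_j},\dots,\sigma_r).$$
This is the augmented simplicial boundary on $\sigma_1,\dots,\sigma_r$; the term $\sigma_0$ is never deleted. Fix an order of the blocks of each pattern, and form the cochain complex
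$$G=\bigoplus_{\pi\in L}\ \bigotimes_{B\in\pi}G_B,$$
with the usual differential on tensor products.

A generator $g$ of $G$ consists of a pattern $\pi$, its *top*, and one flag for each block of $\pi$. The last terms of these flags together form a pattern $e(g)\le\pi$, its *bottom*. The *length* of $g$ is the sum of the numbers $r$. It is zero exactly when the bottom equals the top. Write $[\pi]$ for the unique generator of length zero with top $\pi$. It is a cocycle of degree $\operatorname{codim}\pi$.

Every term of $dg$ has the same top as $g$, smaller length, and bottom at least $e(g)$. So for an upper set $I$, the generators with bottom in $I$ span a subcomplex $G(I)$.

Finally, let $W_F$ be the augmented simplicial chain complex of $\Delta_F$. Regard it as a cochain complex by placing each simplex with $v\ge0$ vertices in degree $|F|-2-v$. Thus
$$H^{|F|-2-v}(W_F)=\tilde H_{v-1}(\Delta_F;R).\tag{2}$$

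**Lemma 4.**

(a) *For $\sigma\in L$, the cohomology of $G(L_{\ge\sigma})$ is freely generated by the class of $[\sigma]$.*

(b) *There is an isomorphism of complexes*
$$G/G(L_{>\hat0})\cong\bigoplus_{\pi\in L}\ \bigotimes_{B\in\pi,\ |B|>1}W_{\operatorname{type}(B)}.$$

*Proof.* (a) The complex $G(L_{\ge\sigma})$ is a direct sum over the tops $\pi\ge\sigma$. The summand for $\pi=\sigma$ is spanned by $[\sigma]$.

For $\pi>\sigma$, the summand is a tensor product over $B\in\pi$. Its factor at $B$ is spanned by the flags with $\sigma_r\ge\sigma|_B$. Choose $B$ with $\sigma|_B\ne\{B\}$. Up to regrading, this factor is the augmented chain complex of the order complex of
$$\{\tau\text{ admissible}:\sigma|_B\le\tau<\{B\}\}.$$
That order complex is a cone with apex $\sigma|_B$. So this factor is chain contractible, and hence so is the tensor product.

(b) The generators that survive in the quotient are those whose flags all end in $\hat0$, and deleting a final $\hat0$ now gives zero. A singleton block contributes $R$ in degree 0.

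Let $B$ be a collision of type $F$. Identify $B$ with $F$ and forget singleton blocks. The admissible partitions strictly between $\hat0$ and $\{B\}$ then form exactly the poset that defines $\Delta_F$. So a flag $\{B\}>\sigma_1>\dots>\sigma_v>\hat0$ is a simplex of $\Delta_F$ with $v$ vertices. Its degree is $|F|-2-v$, and $d$ acts on it as the simplicial boundary. ∎

### The map

**Proposition 5.** *There is a cochain map $\varphi:G\to C^*(U)$ that restricts to a quasi-isomorphism $G(I)\to C(I)$ for every upper set $I\subseteq L$.*

*Proof.* **Construction.** Using Lemma 3(a), let $\varphi([\pi])\in C_\pi$ be a cocycle that generates $H^*(C_\pi)$. For generators $g$ of positive length we choose, by induction on the length,
$$\varphi(g)\in A_{e(g)}\quad\text{with}\quad\delta\varphi(g)=\varphi(dg).$$

To see that this is possible, put $\sigma=e(g)$ and let $h$ be a term of $dg$.

- If $e(h)>\sigma$, then $\varphi(h)\in C_{e(h)}\subseteq A_\sigma$ by Lemma 3(b).
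- If $e(h)=\sigma$, then $h$ has the same top and bottom as $g$. So it has positive length, and $\varphi(h)\in A_\sigma$ by induction.

Thus $\varphi(dg)\in A_\sigma$. It is a cocycle, since $\delta\varphi(dg)=\varphi(d^2g)=0$. As $H^*(A_\sigma)=0$, it is the coboundary of an element of $A_\sigma$, which we take as $\varphi(g)$.

Every generator satisfies $\varphi(g)\in C_{e(g)}$, so $\varphi$ maps $G(I)$ into $C(I)$.

**Verification.** We use induction on $|I|$. If $I$ is empty, both complexes are zero.

Suppose $I$ has exactly one minimal element $\sigma$. Then $I=L_{\ge\sigma}$ and $C(I)=C_\sigma$. By Lemmas 3(a) and 4(a), both cohomologies are free of rank one, and $\varphi$ takes a generator to a generator.

Otherwise, let $I_1$ and $I_2$ be obtained from $I$ by deleting one minimal element each, the two elements being different. These are smaller upper sets with union $I$. By (1) and (MV), $\varphi$ gives a map of short exact sequences
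$$\begin{array}{ccccccccc}
0&\to&G(I_1\cap I_2)&\to&G(I_1)\oplus G(I_2)&\to&G(I)&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&C(I_1)\cap C(I_2)&\to&C(I_1)\oplus C(I_2)&\to&C(I)&\to&0.
\end{array}$$
The middle arrow is a quasi-isomorphism by induction. The left arrow is the composite
$$G(I_1\cap I_2)\to C(I_1\cap I_2)\subseteq C(I_1)\cap C(I_2).$$
Here the first map is a quasi-isomorphism by induction, and the inclusion is one by (1) and (MV). By the five lemma, the right arrow is a quasi-isomorphism. ∎

## 4. Proof of the theorem

We have $C(L)=C^*(U)$ and $C(L_{>\hat0})=C^*(U,D)$, with quotient $C^*(D)$. Apply Proposition 5 to these two upper sets. By the five lemma, $\varphi$ induces a quasi-isomorphism
$$G/G(L_{>\hat0})\to C^*(D).$$
Lemmas 1, 2 and 4(b) now give
$$H^*(P;R)\cong\bigoplus_{m:\mathcal F\to\mathbb N}H^*\Big(\bigotimes_{F\in\mathcal F}W_F^{\otimes m(F)}\Big)^{\oplus b(m)}.\tag{3}$$
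The sum is finite, and the term $m=0$ is $R$ in degree 0.

**Part (ii).** Take $R=\mathbb K$. By (2), the Poincaré polynomial of $H^*(W_F)$ is $t^{|F|-2}f_{\mathbb K}(\Delta_F,t^{-1})$. Over a field, cohomology is dual to homology, and Poincaré polynomials multiply under tensor products. So (3) gives
$$\sum_q\dim H_q(P;\mathbb K)\,t^q=1+\sum_{m\ne0}b(m)\,t^{c(m)-1}\prod_F f_{\mathbb K}(\Delta_F,t^{-1})^{m(F)}.$$
Subtracting 1 and multiplying by $t$ gives (ii).

**Part (i).** Take $R=\mathbb Z$. Each $W_F$ is a finitely generated free complex, and its cohomology is free by (2) and the hypothesis. By the Künneth formula and (3), $H^*(P;\mathbb Z)$ is free.

It remains to pass to homology. If $x\in D$, then $D$ contains every point of $U$ that satisfies all the strict inequalities between coordinates that $x$ satisfies. So $D$ is a finite union of convex open sets. By Mayer–Vietoris and induction on the number of these sets, $H_*(P;\mathbb Z)\cong H_*(D;\mathbb Z)$ is finitely generated. The universal coefficient theorem identifies the torsion of $H_q(P;\mathbb Z)$ with that of $H^{q+1}(P;\mathbb Z)$, which is zero. Hence $H_*(P;\mathbb Z)$ is free. ∎
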